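\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\E{{\mathbb E\,}}
\def\EE{{\mathcal E}}
\def\PP{{\mathscr P}}
\def\FF{{\mathscr F}}
\def\wt{\widetilde}

\begin{document}

\title{Markov type constants via optimal couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zolotov's theorem that the Markov type $p$ constant at time $T$ does not increase when a metric space is replaced by
\begin{enumerate}[(a)]
\item the base of a finite-sheeted locally isometric covering, both spaces being geodesic,
\item its quotient by a finite group of isometries,
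\item its $L^p$-Wasserstein space.
\end{enumerate}
Part (c) is proved directly, by following one particle along optimal couplings. The spaces in (a) and (b) are then seen to be subspaces of the space in (c).

We also prove that flat manifolds have Markov type $2$ with constant $1$, without using the theorems of Bieberbach and Nash.
\end{abstract}

\maketitle

\section{Introduction}

For $p\ge1$ and $T\in\N$, the constant $M_p(X,T)$ of a metric space $X$ compares $T$ steps of a stationary reversible walk in $X$ with a single step, see Definition \ref{DefM}. Its supremum over $T$ is the Markov type $p$ constant $M_p(X)$.

These invariants go back to Ball \cite{Ball}, who used them to extend Lipschitz maps and proved that $M_2=1$ for Hilbert spaces. For further applications see \cite{LMN,NPSS}. Ohta and Pichot \cite{OP} found that $M_2=1$ forces a geodesic space to be nonnegatively curved, and Ohta \cite{Ohta} bounded $M_2$ on all nonnegatively curved Alexandrov spaces. Andoni, Naor and Neiman \cite{ANN} improved this bound and used Markov type to obstruct embeddings into Wasserstein spaces.

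The purpose of this note is a new proof of the following result.

\begin{theorem}[Zolotov {\cite[Theorem 1]{Z}}]\label{Main}
Let $p\ge1$. Suppose that metric spaces $X$ and $Y$ are related in one of the following ways:
\begin{enumerate}
\item both are geodesic, and there is a finite-sheeted locally isometric covering $X\to Y$;\label{Cov}
\item $Y=X/G$ for a finite group $G$ of isometries of $X$;\label{Quo}
\item $Y$ is the $L^p$-Wasserstein space $\PP_p(X)$.\label{Was}
\end{enumerate}
Then $M_p(Y,T)\le M_p(X,T)$ for all $T\in\N$, and hence $M_p(Y)\le M_p(X)$.
\end{theorem}

Cases (\ref{Cov}) and (\ref{Quo}) are Proposition \ref{PropFibres}, and case (\ref{Was}) is Proposition \ref{PropWas}.

The only earlier proof we know is that of \cite{Z}. It develops a criterion, in terms of degrees in an auxiliary graph, for lifting a Markov chain along a map, and verifies the criterion for coverings and for quotients. Case (\ref{Was}) is then deduced from case (\ref{Quo}). This deduction passes through the powers $X^n$ and their quotients by symmetric groups, the Birkhoff--von Neumann theorem, and approximation by measures with $2^k$ atoms of equal mass.

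We argue in the opposite direction. When a measure performs a Markov walk, a random particle of its mass, moved along optimal couplings, performs a Markov walk too. Its first and last positions couple the first and last measures, and for a single step this coupling is optimal. This is Lemma \ref{Particle}, and it is the only step of the proof that constructs a Markov chain. It contains cases (\ref{Cov}) and (\ref{Quo}), because a point of $Y$ can be identified with the uniform measure on its fibre. The lifting criterion, the powers of $X$ and the Birkhoff--von Neumann theorem are no longer needed.

The ingredients have precedents. The strategy of replacing a walk on $Y$ by a walk on $X$ with steps of the same size is Zolotov's, and the chain of \cite[Lemma 3.2]{Z} is the equal-weight prototype of ours. Concatenation of couplings is the standard gluing construction \cite[Chapter 1]{Vil}. Measures on a quotient were identified isometrically with invariant measures by Lott and Villani \cite{LV}, see also \cite{GKMS}. What we add is the observation that symmetrically chosen couplings glue to a \emph{reversible} chain, and that this alone gives the whole theorem.

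The principal application of Theorem \ref{Main} in \cite{Z} is the compact case of the next statement, which answered a question from \cite{OP}. Further spaces with $M_2=1$ were found in \cite{Z2}.

\begin{theorem}\label{Flat}
If $Y$ is a complete connected flat Riemannian manifold of positive dimension, for instance a circle, then $M_2(Y)=1$.
\end{theorem}

The proof in \cite{Z} combines Theorem \ref{Main} with Bieberbach's theorem, Nash's embedding theorem and a limiting argument. We replace it by a second moment computation in the universal cover. This computation joins Ball's spectral argument \cite{Ball} with a splitting of the walk into its past and future, which Naor and Peres \cite[Section 2]{NP} used for affine isometric actions on Hilbert space.

\subsection*{Organization of the paper}
Section \ref{SecDef} fixes the notation and Section \ref{SecLift} contains the main lemma. Theorem \ref{Main} is deduced from it in Sections \ref{SecFib} and \ref{SecWas}. Section \ref{SecFlat} proves Theorem \ref{Flat} and is independent of Sections \ref{SecLift}--\ref{SecWas}.

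\section{Definitions and notation}\label{SecDef}

A \emph{stationary reversible Markov chain} $Z=\{Z_t\}_{t\ge0}$ on a finite set $S$ is given by an initial probability vector $(\pi_s)$ and a stochastic matrix $(a_{sr})$ such that $\pi_sa_{sr}=\pi_ra_{rs}$. States with $\pi_s=0$ are never visited, and we discard them. Following \cite{Z}, we call $W_t=f(Z_t)$ a \emph{Markov walk} on a metric space $X$ if $Z$ is such a chain and $f:S\to X$ is a map. Put
$$\EE_p(W,T)=\E d(W_0,W_T)^p.$$

\begin{definition}\label{DefM}
The constant $M_p(X,T)$ is the least $K\ge0$ such that all Markov walks $W$ on $X$ satisfy
\begin{equation}\label{MT}
\EE_p(W,T)\le K^p\,T\,\EE_p(W,1).
\end{equation}
We set $M_p(X)=\sup_{T\in\N}M_p(X,T)$.
\end{definition}

Clearly $M_p(\cdot,T)$ does not increase on passing to a subspace. It is unchanged on passing to a dense subspace, since for a fixed chain both sides of (\ref{MT}) are continuous in the finitely many points $f(s)$.

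A \emph{coupling} of probability measures $\mu,\nu$ on $X$ is a measure on $X\times X$ with marginals $\mu$ and $\nu$. The space $\PP_p(X)$ consists of the Borel probability measures with finite $p$-th moment, and its metric is given by
$$d_{W_p}(\mu,\nu)^p=\inf\Big\{\int d(x,y)^p\,dq(x,y):\ q\text{ is a coupling of }\mu\text{ and }\nu\Big\}.$$
As usual, each measure is understood to be concentrated on a separable subset of $X$.\footnote{This is automatic for separable $X$, and for every $X$ unless real-valued measurable cardinals exist \cite{MS}. It is also implicit in \cite{Z}, where measures are approximated by finitely supported ones.}

Let $\FF_p(X)\subset\PP_p(X)$ be the subspace of finitely supported measures. For these we write $\mu(x)$ instead of $\mu(\{x\})$. The couplings of two such measures form a compact polytope, so the infimum is attained. A minimizer is called \emph{optimal}.

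\section{Lifts of walks of measures}\label{SecLift}

\begin{lemma}\label{Particle}
For every metric space $X$, $p\ge1$ and $T\in\N$ we have $M_p(\FF_p(X),T)\le M_p(X,T)$.
\end{lemma}

\begin{proof}
Let $W_t=\mu_{Z_t}$ be a Markov walk on $\FF_p(X)$. Choose optimal couplings $q_{sr}$ of $\mu_s$ and $\mu_r$ so that $q_{sr}(x,y)=q_{rs}(y,x)$. To do so, make one choice for each unordered pair $s\ne r$, and let $q_{ss}$ be the diagonal coupling. On the finite set $\{(s,x):\mu_s(x)>0\}$ define
$$\wt\pi_{(s,x)}=\pi_s\,\mu_s(x),\qquad
\wt a_{(s,x)(r,y)}=a_{sr}\,\frac{q_{sr}(x,y)}{\mu_s(x)}.$$
Both are stochastic, and the product $\wt\pi_{(s,x)}\wt a_{(s,x)(r,y)}=\pi_sa_{sr}\,q_{sr}(x,y)$ is symmetric in $(s,x)$ and $(r,y)$. So they define a stationary reversible chain, whose second coordinate $\xi$ is a Markov walk on $X$.

A trajectory $(s_0,x_0),\dots,(s_T,x_T)$ of this chain has probability
$$\Pr[Z_0=s_0,\dots,Z_T=s_T]\cdot
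\frac{q_{s_0s_1}(x_0,x_1)\cdots q_{s_{T-1}s_T}(x_{T-1},x_T)}{\mu_{s_1}(x_1)\cdots\mu_{s_{T-1}}(x_{T-1})}.$$
Since $q_{sr}$ has marginals $\mu_s$ and $\mu_r$, summing the fraction successively over $x_T,\dots,x_1$ leaves $\mu_{s_0}(x_0)$, and summing it over $x_0,\dots,x_{T-1}$ leaves $\mu_{s_T}(x_T)$. Hence the first coordinate can be identified with $Z$, and given $Z_0,\dots,Z_T$, the law of $(\xi_0,\xi_T)$ is a coupling of $W_0$ and $W_T$. Therefore $\EE_p(W,T)\le\EE_p(\xi,T)$. For time $1$ this coupling is the optimal one $q_{Z_0Z_1}$, so $\EE_p(W,1)=\EE_p(\xi,1)$. Thus (\ref{MT}) for $\xi$ implies (\ref{MT}) for $W$.
\end{proof}

\section{Coverings and quotients by finite groups}\label{SecFib}

The distance between two points of $X/G$ is the least distance between points of the corresponding orbits.

\begin{proposition}\label{PropFibres}
In cases (\ref{Cov}) and (\ref{Quo}) of Theorem \ref{Main}, the space $Y$ embeds isometrically into $\FF_p(X)$. Consequently $M_p(Y,T)\le M_p(X,T)$.
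\end{proposition}

\begin{proof}
Send $y\in Y$ to the uniform probability measure $\mu_y$ on its fibre in $X$. The projection $X\to Y$ is $1$-Lipschitz: in case (\ref{Cov}) because $X$ is geodesic and lengths of paths are preserved, and in case (\ref{Quo}) by definition. Hence $d_{W_p}(\mu_y,\mu_{y'})\ge d(y,y')$. For the reverse inequality we need random points $x,x'$ with laws $\mu_y,\mu_{y'}$ such that $d(x,x')\le d(y,y')$.

In case (\ref{Cov}), fix a shortest path from $y$ to $y'$. Its lifts have length $d(y,y')$ and match the two fibres bijectively. Take the endpoints of a uniformly random lift.

In case (\ref{Quo}), fix points $u,u'$ of the two orbits with $d(u,u')=d(y,y')$. Take $gu$ and $gu'$ for a uniformly random $g\in G$.

The last assertion now follows from Lemma \ref{Particle}.
\end{proof}

\section{Wasserstein spaces}\label{SecWas}

\begin{proposition}\label{PropWas}
For every metric space $X$, $p\ge1$ and $T\in\N$ we have $M_p(\PP_p(X),T)=M_p(X,T)$.
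\end{proposition}

\begin{proof}
The Dirac measures form an isometric copy of $X$, which gives one inequality. The other follows from Lemma \ref{Particle} and the standard fact that $\FF_p(X)$ is dense in $\PP_p(X)$. We recall its proof. Let $o_1,o_2,\dots$ be dense in a set carrying $\mu\in\PP_p(X)$, and let $\rho_n(x)$ be the first of $o_1,\dots,o_n$ that is nearest to $x$. Then $(\rho_n)_*\mu\in\FF_p(X)$ and
$$d_{W_p}(\mu,(\rho_n)_*\mu)^p\le\int d(x,\rho_n(x))^p\,d\mu(x)\longrightarrow0,$$
since the integrand is at most $d(x,o_1)^p$ and tends to $0$ almost everywhere.
\end{proof}

This completes the proof of Theorem \ref{Main}.

\section{Flat manifolds and proof of Theorem \ref{Flat}}\label{SecFlat}

We use the Killing--Hopf theorem \cite[Section 2.4]{Wolf}: a complete connected flat manifold is isometric to $\R^n/\Gamma$, where $\Gamma$ is a group of isometries of $\R^n$ acting freely and properly discontinuously. The distance in it is $d(\Gamma x,\Gamma y)=\min_{g\in\Gamma}|x-gy|$.

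\begin{proof}[Proof of Theorem \ref{Flat}]
Since $Y=\R^n/\Gamma$ has more than one point, $M_2(Y)\ge M_2(Y,1)=1$. For the upper bound, let $W_t=\Gamma x_{Z_t}$ be a Markov walk on $Y$. Choose $g_{sr}\in\Gamma$ with
$$|x_s-g_{sr}x_r|=d(\Gamma x_s,\Gamma x_r),\qquad g_{rs}=g_{sr}^{-1},\qquad g_{ss}=\mathrm{id},$$
and let $O_{sr}$ be the linear part of $g_{sr}$. Put
$$D_T=g_{Z_0Z_1}\cdots g_{Z_{T-1}Z_T}x_{Z_T}-x_{Z_0}.$$
Then $d(W_0,W_T)\le|D_T|$, with equality for $T=1$. By induction it is enough to prove
\begin{equation}\label{Step}
\E|D_{T+1}|^2\le\E|D_T|^2+\E|D_1|^2.
\end{equation}

Let $D'_T$ be defined as $D_T$, but for the shifted chain $Z_1,Z_2,\dots$, and let $B=g_{Z_1Z_0}x_{Z_0}-x_{Z_1}$ be the step back from time $1$. Applying $g_{Z_0Z_1}$ to the points $x_{Z_1}+D'_T$ and $x_{Z_1}+B$ we get
\begin{equation}\label{Rec}
D_{T+1}=D_1+O_{Z_0Z_1}D'_T,\qquad 0=D_1+O_{Z_0Z_1}B.
\end{equation}
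Hence $|D_{T+1}|=|D'_T-B|$ and $|B|=|D_1|$. Write $h_T(s)=\E[D_T\mid Z_0=s]$, and equip the maps $S\to\R^n$ with the scalar product $\langle u,v\rangle=\sum_s\pi_s\,u(s)\cdot v(s)$. Given $Z_1=s$, the vectors $D'_T$ and $B$ are independent. Their means are $h_T(s)$ and, by reversibility, $h_1(s)$. Therefore
$$\E|D_{T+1}|^2=\E|D_T|^2+\E|D_1|^2-2\langle h_T,h_1\rangle.$$

It remains to see that $\langle h_T,h_1\rangle\ge0$. Let $(Au)(s)=\sum_ra_{sr}O_{sr}u(r)$. By (\ref{Rec}) we have $h_{T+1}=h_1+Ah_T$, so
$$h_T=(I+A+\dots+A^{T-1})h_1.$$
The form $\langle Au,v\rangle=\E[O_{Z_0Z_1}u(Z_1)\cdot v(Z_0)]$ is symmetric, by reversibility and because $O_{rs}$ is the transpose of $O_{sr}$. By the Cauchy--Schwarz inequality it is at most $\|u\|\,\|v\|$ in absolute value. So $A$ is self-adjoint with spectrum in $[-1,1]$. The polynomial $1+\lambda+\dots+\lambda^{T-1}$ is nonnegative on this interval, and (\ref{Step}) follows.
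\end{proof}

\end{document}
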